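\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{construction}[thm]{Construction}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:spectrum}}
\newtheorem*{thmB}{Theorem~\ref{thm:classes}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\disp}{disp}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\cl}[1]{\overline{#1}}

\title{Short proofs of the divergence of separated nets with respect to displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
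\maketitle

\begin{abstract}
We give a half-page proof of the theorem of Dymond and Kalu\v{z}a that separates the
relations of $\phi$-displacement equivalence of separated nets according to the growth of
$\phi$. It uses one explicit radial mapping and the pigeonhole principle, and it determines
the optimal displacement exactly. We also give a short proof of their theorem that, for
unbounded $\phi$ and $d\geq 2$, the $\phi$-displacement class of $\Z^d$ meets uncountably
many bilipschitz classes. This second proof uses no measure theory, and it includes a proof
of the theorem of Burago--Kleiner and McMullen on which the result rests.
\end{abstract}

\noindent\textbf{\textit{MSC classes:}} 51F99, 51M05, 52C99

\section{Introduction}
This note is about how far the points of one separated net have to be moved in order to
obtain another. The distance moved is measured as follows.

\begin{define}
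The \emph{displacement} of a mapping $f\colon A\subseteq\R^d\to\R^d$ is
\[
\disp(f):=\sup_{x\in A}\norm{f(x)-x},
\]
where the supremum over the empty set is $0$.
\end{define}

Two separated nets are \emph{bounded displacement (BD) equivalent} when some bijection
between them has finite displacement, and \emph{bilipschitz (BL) equivalent} when some
bijection between them is bilipschitz. The first relation implies the second. Answering a
question of Gromov~\cite{Gromov}, Burago and Kleiner~\cite{BK} and McMullen~\cite{McM} found
separated nets in $\R^d$, $d\geq2$, outside the BL class of $\Z^d$. Magazinov~\cite{Mag}
later showed that there are continuum many BL classes. The survey~\cite{SS} gives a recent
account of both relations.

\subsection*{Growth of displacement on large balls.}
To compare nets which are not BD equivalent, Dymond and Kalu\v{z}a~\cite{DK} proposed
measuring the rate at which the displacement of a bijection becomes infinite.

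\begin{define}[\cite{DK}]
For $f\colon A\subseteq\R^d\to\R^d$ and $R>0$, write $\disp_R(f)$ for the displacement of the
restriction of $f$ to $A\cap\cl{B}(0,R)$. Given an increasing, concave function
$\phi\colon(0,\infty)\to(0,\infty)$, separated nets $X,Y\subseteq\R^d$ are
\emph{$\phi$-displacement equivalent} when $\disp_R(f)\in O(\phi(R))$ for at least one
bijection $f\colon X\to Y$.
\end{define}

Their main theorem \cite[Theorem~4.1]{DK} says that every sublinear rate occurs. Precisely,
for each such $\phi$ with $\phi(R)\in o(R)$ and each separated net $X$, there is a separated
net $Y$, BL equivalent to $X$, with two properties: some bijection $g\colon X\to Y$ has
$\disp_R(g),\disp_R(g^{-1})\in O(\phi(R))$, and no bijection $f\colon X\to Y$ has
$\disp_R(f)\in o(\phi(R))$.

The longest proof in their paper is that of \cite[Theorem~6.1]{DK}. This states that, for
$d\geq2$ and unbounded $\phi$, uncountably many pairwise BL non-equivalent separated nets are
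$\phi$-displacement equivalent to $\Z^d$. We know of no proofs of these two theorems other
than the original ones.

\subsection*{Main Results and Plan of the Paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:spectrum} we prove the main
theorem of~\cite{DK} in the following sharper form.

\begin{thmA}
For every increasing, concave $\phi\colon(0,\infty)\to(0,\infty)$ and every separated net
$X\subseteq\R^d$ there are a separated net $Y\subseteq\R^d$ and a bilipschitz bijection
$g\colon X\to Y$ such that
\begin{enumerate}[(i)]
\item $\disp_R(g),\disp_R(g^{-1})\leq\phi(R)$ for all $R\geq1$;
\item $\disp_R(f)\geq\phi(R)$ for every injection $f\colon X\to Y$ and every $R\geq1$ which
is the norm of a point of $X$.
\end{enumerate}
\end{thmA}

Since $X$ is unbounded, (ii) excludes $\disp_R(f)\in o(\phi(R))$. Thus the statement contains
all of \cite[Theorem~4.1]{DK}, and the hypothesis $\phi(R)\in o(R)$ is not needed.

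The idea of deforming $X$ radially and counting points in balls is due to Dymond and
Kalu\v{z}a \cite[Construction~4.2 and Lemma~4.4]{DK}. They pull $X$ inwards, by a mapping
which is interpolated between the terms of a geometric sequence of radii. Three auxiliary
results control this mapping. Their count gives a lower bound for the displacement of
$f^{-1}$, and two more results, on concave majorants and on inverse mappings, transfer the
bound to $f$. We push each point $x$ \emph{outwards} by exactly $\phi(\norm{x})$. The count
then applies to $f$ itself, and both upper bounds can be read off the formula. The sequence
of radii, the interpolation, the transfer and the separate treatment of bounded $\phi$ all
become unnecessary.

Sections~\ref{sec:W} and~\ref{sec:classes} are independent of Section~\ref{sec:spectrum}.
They prove the following form of \cite[Theorem~6.1]{DK}.

\begin{thmB}
For $d\geq2$ and every unbounded, increasing $\phi\colon(0,\infty)\to(0,\infty)$ there are
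continuum many pairwise BL non-equivalent separated nets $X\subseteq\R^d$, each admitting a
bijection $h\colon\Z^d\to X$ with $\disp_R(h),\disp_R(h^{-1})\leq\phi(R)$ for all $R>0$.
\end{thmB}

As in \cite[Section~6]{DK}, we alter $\Z^d$ in a sparse sequence of bounded regions without
changing the number of points in any of them. Sparse alterations indexed by binary sequences
already appear in~\cite{Mag}. The proof in~\cite{DK} takes as given a density which is not
the Jacobian of a bilipschitz mapping, discretises it, and studies weak limits of rescaled
counting measures. Here we copy pieces of a single net $W$ which is not BL equivalent to
$\Z^d$, and apply a standard diagonal argument to translates. So that no part of the
difficulty is left to a citation, Section~\ref{sec:W} constructs $W$ from scratch.

\section{Preliminaries and Notation.}\label{sec:prelim}
\paragraph{Functions and sequences.}
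We put $\N=\set{1,2,\ldots}$. The word \emph{increasing} is meant in the non-strict sense,
and the symbols $O$ and $o$ refer to $R\to\infty$. The only result we quote, and only in
Section~\ref{sec:W}, is Fekete's lemma~\cite{Fekete}: if $a\colon\N\to[0,\infty)$ satisfies
$a(m+n)\leq a(m)+a(n)$ for all $m,n$, then $a(n)/n$ converges to $\inf_n a(n)/n$.

\paragraph{Metric notions.}
We write $\norm{\cdot}$ for the Euclidean norm, $e_1$ for the first standard basis vector and
$\abs{A}$ for the cardinality of $A$. Open and closed balls are denoted by $B(x,r)$ and
$\cl{B}(x,r)$. A set $X\subseteq\R^d$ is a \emph{separated net} if, for some $\delta,b>0$,
distinct points of $X$ are at least $\delta$ apart and every closed ball of radius $b$ meets
$X$. Bounded subsets of $X$ are then finite. A mapping $f$ is \emph{$L$-bilipschitz}, where
$L\geq 1$, if $L^{-1}\norm{x-y}\leq\norm{f(x)-f(y)}\leq L\norm{x-y}$ on its domain. An
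$L$-bilipschitz bijection of $\R^d$ takes a separated net with constants $\delta,b$ to one
with constants $\delta/L,Lb$.

\section{The spectrum of displacement equivalence.}\label{sec:spectrum}
We recall the statement to be proved.

\begin{thm}\label{thm:spectrum}
For every increasing, concave $\phi\colon(0,\infty)\to(0,\infty)$ and every separated net
$X\subseteq\R^d$ there are a separated net $Y\subseteq\R^d$ and a bilipschitz bijection
$g\colon X\to Y$ such that
\begin{enumerate}[(i)]
\item $\disp_R(g),\disp_R(g^{-1})\leq\phi(R)$ for all $R\geq1$;
\item $\disp_R(f)\geq\phi(R)$ for every injection $f\colon X\to Y$ and every $R\geq1$ which
is the norm of a point of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
By concavity and positivity, the slopes of $\phi$ on $[1,\infty)$ are at most
$\lim_{t\to0^+}\frac{\phi(1)-\phi(t)}{1-t}\leq\phi(1)$. The conclusion involves only
$R\geq1$, so we may redefine $\phi(t):=\phi(1)t$ on $[0,1]$. Put $\gamma(t):=t+\phi(t)$ and
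$L:=1+\phi(1)$. Then $\gamma(0)=0$ and
\begin{equation}\label{eq:gamma}
r-s\leq\gamma(r)-\gamma(s)\leq L(r-s)\qquad\text{for }0\leq s\leq r.
\end{equation}
Hence $\gamma$ is an increasing bijection of $[0,\infty)$, and
\[
G(ru):=\gamma(r)u,\qquad r\geq0,\ \norm{u}=1,
\]
defines a bijection of $\R^d$. For unit vectors $u,v$ we have
\[
\norm{ru-sv}^2=(r-s)^2+rs\norm{u-v}^2.
\]
By \eqref{eq:gamma}, replacing $r,s$ by $\gamma(r),\gamma(s)$ multiplies each of the two
terms on the right by a factor in $[1,L^2]$. So $G$ is $L$-bilipschitz and $Y:=G(X)$ is a
separated net. Let $g:=G|_X$. Then (i) follows from
\[
\norm{g(x)-x}=\phi(\norm{x})\leq\phi(\norm{g(x)}),\qquad x\in X.
\]

If $R\geq 1$ is the norm of a point of $X$, then
\[
\abs{Y\cap B(0,R+\phi(R))}=\abs{X\cap B(0,R)}<\abs{X\cap\cl{B}(0,R)}.
\]
An injection $f\colon X\to Y$ must therefore send some point of norm at most $R$ to a point
of norm at least $R+\phi(R)$. This proves (ii).
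\end{proof}

\begin{remark}
The lower bound holds asymptotically at all radii. Let $b$ be as in
Section~\ref{sec:prelim}. For $R\geq1+2b$, some point of $X$ has norm $r\in[R-2b,R]$. By
(ii) and concavity, every injection $f\colon X\to Y$ satisfies
$\disp_R(f)\geq\phi(r)\geq(1-2b/R)\phi(R)$.
\end{remark}

We also recover \cite[Corollary~1.7 and Theorem~5.1]{DK}.

\begin{cor}
If $\phi_1,\phi_2\colon(0,\infty)\to(0,\infty)$ are increasing and concave and
$\phi_1(R)\in o(\phi_2(R))$, then $\phi_1$-displacement equivalence is strictly stronger than
$\phi_2$-displacement equivalence. Moreover, each BL class of separated nets in $\R^d$
contains continuum many BD classes.
\end{cor}

\begin{proof}
For the first assertion, apply Theorem~\ref{thm:spectrum} to $\phi_2$. For the second, fix
$X$ and let $g_t\colon X\to Y_t$ be given by the theorem for $\phi(R)=R^t$, where $0<t<1$.
Each $Y_t$ is BL equivalent to $X$. If $s<t$ and a bijection $h\colon Y_s\to Y_t$ had finite
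displacement, then $\disp_R(h\circ g_s)\leq R^s+\disp(h)$ for all $R\geq1$, contradicting
(ii) for $Y_t$.
\end{proof}

\section{An explicit net outside the BL class of the lattice.}\label{sec:W}
The aim of this section is the theorem of Burago and Kleiner~\cite{BK} and
McMullen~\cite{McM}, in the form needed for Theorem~\ref{thm:classes}.

\begin{prop}\label{prop:W}
For $d\geq2$ there is a set $W$ with $2\Z^d\subseteq W\subseteq\Z^d$ which is not BL
equivalent to $\Z^d$.
\end{prop}

The mechanism is that of~\cite{BK}. If a long row of cubes is stretched almost maximally,
then the images of some two neighbouring cubes are almost translates of each other. This is
impossible when the cubes are alternately dense and sparse. Discrete and finite-scale
versions of the argument appear in \cite{Mag,CN,Haynes}. We shorten it in two places.
Fekete's lemma replaces the iteration over scales, and conjugating a translation of $\Z^d$ by
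the given bijection replaces the study of the boundaries of the images.

Given $n\in\N$ and $z\in\Z^d$, the row of cubes in question is
\[
Q_i=Q_i(z,n):=z+ine_1+\set{0,\ldots,n-1}^d,\qquad i=0,1,2,\ldots.
\]

\begin{construction}\label{con:W}
Let $n_j:=2^{j^2}$ for $j\in\N$. The \emph{level} of an integer $t$ is the least $j$ with
$t\in n_{j+1}\Z+\set{0,\ldots,n_j-1}$, if there is such a $j$. Obtain $W$ from $\Z^d$ by
deleting each point $x=(x_1,\ldots,x_d)$ for which $x_2$ has a level $j$ and both $x_1$ and
$\lfloor x_1/n_j\rfloor$ are odd.
\end{construction}

\begin{lemma}\label{lem:count}
If $n=n_j$, $z\in n_{j+1}\Z^d$ and $i$ is even, then
$\abs{W\cap Q_i}-\abs{W\cap Q_{i+1}}\geq n^d/3$.
\end{lemma}

\begin{proof}
Consider the $n^{d-1}$ lines parallel to $e_1$ which meet $Q_i$, and give each the level of
its second coordinate. All of them have level at most $j$. Since $n_{l+1}$ divides $n$ for
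$l<j$, the proportion with level less than $j$ is at most $\sum_{l\geq1}n_l/n_{l+1}=1/6$.

On a line of level $l<j$, the set $W$ has period $2n_l$, which divides $n$. Such a line
contributes equally to the two counts. A line of level $j$ contributes $n$ points to
$W\cap Q_i$ and $n/2$ points to $W\cap Q_{i+1}$, because $z_1/n+i$ is even. The difference is
thus at least $\frac56n^{d-1}\cdot\frac n2\geq n^d/3$.
\end{proof}

\begin{lemma}\label{lem:translate}
Let $F\colon\Z^d\to\Z^d$ be Lipschitz and $\varepsilon>0$. For every sufficiently large $n$
and every $m\in\N$ there are $z\in m\Z^d$, an even $i$, a set $E\subseteq Q_i(z,n)$ with
$\abs{E}\geq\frac34n^d$ and a vector $v\in\Z^d$ such that
\[
\norm{F(x+ne_1)-F(x)-v}\leq8\varepsilon n\qquad\text{for all }x\in E.
\]
\end{lemma}

\begin{proof}
Let $K$ be the Lipschitz constant of $F$ and put
\[
a(n):=\max_{x\in\Z^d}\norm{F(x+ne_1)-F(x)}\leq Kn.
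\]
The maximum exists because only finitely many values occur. The sequence $a$ is subadditive,
so $a(n)/n$ converges to its infimum $M$. Fix any $n$ large enough that
$a(n)^2\leq(M^2+\varepsilon^2)n^2$, fix $m$, and write $\Delta(x):=F(x+ne_1)-F(x)$ and
$D:=\sqrt d\,(m+n)$.

Take an even $N\in\N$ with $4K^2Dn/N\leq\varepsilon^2n^2$. Let $y$ attain the maximum
defining $a(Nn)$ and put
\[
w:=\frac{F(y+Nne_1)-F(y)}{N},\qquad\text{so that}\quad Mn\leq\norm{w}\leq Kn.
\]
Let $z$ be a point of $m\Z^d$ nearest to $y$. Every $x\in Q_0$ lies within distance $D$ of
$y$, and so
\[
\frac1N\sum_{i=0}^{N-1}\Delta(x+ine_1)=\frac{F(x+Nne_1)-F(x)}{N}
\]
lies within distance $2KD/N$ of $w$. Writing $\mathbb{E}$ for the average over
$Q_0\cup\dots\cup Q_{N-1}$, we obtain $\norm{w-\mathbb{E}\Delta}\leq2KD/N$. Therefore
\begin{align*}
\mathbb{E}\norm{\Delta-w}^2
&=\mathbb{E}\norm{\Delta}^2-\norm{w}^2+2\langle w-\mathbb{E}\Delta,w\rangle\\
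&\leq a(n)^2-M^2n^2+4K^2Dn/N\leq2\varepsilon^2n^2.
\end{align*}
Half of the $N$ cubes have even index, so on one of those, say $Q_i$, the average of
$\norm{\Delta-w}^2$ is at most $4\varepsilon^2n^2$. By Markov's inequality, the set
$E:=\set{x\in Q_i\colon\norm{\Delta(x)-w}\leq4\varepsilon n}$ has at least $\frac34n^d$
elements. Take for $v$ any value of $\Delta$ on $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
The set $W$ of Construction~\ref{con:W} contains every lattice point with even first
coordinate. In particular it contains $2\Z^d$, and we may define a $2$-Lipschitz mapping
$p\colon\Z^d\to W$ by $p(x):=x$ for $x\in W$ and $p(x):=x-e_1$ otherwise.

Suppose that $f\colon W\to\Z^d$ is an $L$-bilipschitz bijection. Choose $\varepsilon>0$ with
$(1+16L\varepsilon)^d<1+\frac1{12}$. Apply Lemma~\ref{lem:translate} to $F:=f\circ p$, with
$n=n_j$ and $m=n_{j+1}$ for a large $j$. The mapping
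\[
T\colon W\to W,\qquad T(x):=f^{-1}(f(x)+v),
\]
is injective, and for $x\in E\cap W$ it satisfies
\[
\norm{T(x)-p(x+ne_1)}\leq L\norm{F(x)+v-F(x+ne_1)}\leq8L\varepsilon n.
\]
Here $p(x+ne_1)\in Q_{i+1}$, since the least first coordinate in $Q_{i+1}$ is even. At most
$(n+16L\varepsilon n)^d$ lattice points lie within distance $8L\varepsilon n$ of $Q_{i+1}$,
and so fewer than $n^d/12$ of them lie outside $Q_{i+1}$. Hence
\[
\abs{W\cap Q_i}-\frac{n^d}{4}\leq\abs{E\cap W}=\abs{T(E\cap W)}
<\abs{W\cap Q_{i+1}}+\frac{n^d}{12},
\]
which contradicts Lemma~\ref{lem:count}.
\end{proof}

\section{The BL classes meeting the displacement class of the lattice.}\label{sec:classes}
It remains to prove the second theorem of the introduction.

\begin{thm}\label{thm:classes}
For $d\geq2$ and every unbounded, increasing $\phi\colon(0,\infty)\to(0,\infty)$ there are
continuum many pairwise BL non-equivalent separated nets $X\subseteq\R^d$, each admitting a
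bijection $h\colon\Z^d\to X$ with $\disp_R(h),\disp_R(h^{-1})\leq\phi(R)$ for all $R>0$.
\end{thm}

For each $k$ in a set $A\subseteq\N$, we create a copy of $W\cap B(0,k)$ far from the origin
by pushing the unwanted lattice points aside. A bilipschitz mapping changes large norms by a
bounded factor only, so it cannot carry the $k$th site close to any other site. If the target
net was not altered at the $k$th site, the copy must therefore land in an intact part of the
lattice.

\begin{construction}\label{con:XA}
Let $W$ be given by Proposition~\ref{prop:W}. Choose even integers $r_k$, $k\in\N$, with
\[
r_k\geq8k,\qquad r_{k+1}\geq4kr_k,\qquad\phi(r_k/2)\geq3k.
\]
Put $c_k:=r_ke_1$ and $B_k:=\cl{B}(c_k,4k)$. For $A\subseteq\N$ and $x\in\Z^d$ let
\[
h_A(x):=\begin{cases}
x+(2k+\frac12)e_1&\text{if $x-c_k\in B(0,k)\setminus W$ for some $k\in A$,}\\
x&\text{otherwise,}
\end{cases}
\]
and define $X_A:=h_A(\Z^d)$.
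\end{construction}

Points of $B_k$ have norm in $[r_k/2,3r_k/2]$, so the balls $B_k$ are pairwise disjoint. The
points moved at the $k$th site land in $B_k\setminus B(c_k,k)$ and outside $\Z^d$. It follows
that $h_A$ is injective and that
\begin{enumerate}[(a)]
\item $X_A-c_k$ coincides with $W$ on $B(0,k)$ for each $k\in A$;
\item $X_A$ coincides with $\Z^d$ outside $\bigcup_{k\in A}B_k$.
\end{enumerate}
Moreover $2\Z^d\subseteq X_A\subseteq\frac12\Z^d$, so $X_A$ is a separated net.

\begin{lemma}\label{lem:nonequiv}
If $A,A'\subseteq\N$ and $A\setminus A'$ is infinite, then $X_A$ and $X_{A'}$ are not BL
equivalent.
\end{lemma}

\begin{proof}
Suppose that $f\colon X_A\to X_{A'}$ is an $L$-bilipschitz bijection. Throughout, $k$ ranges
over the sufficiently large elements of $A\setminus A'$. Comparing $f(c_k)$ with $f(0)$ gives
$r_k/(2L)\leq\norm{f(c_k)}\leq2Lr_k$. The distance from $f(c_k)$ to $\bigcup_{j\neq k}B_j$ is
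therefore at least
\[
\min\set{\frac{r_k}{2L}-\frac{3r_{k-1}}{2},\ \frac{r_{k+1}}{2}-2Lr_k}\geq\frac{r_k}{4L}>k.
\]
Since $k\notin A'$, (b) shows that $f(c_k)\in\Z^d$ and that $X_{A'}-f(c_k)$ coincides with
$\Z^d$ on $B(0,k)$. Together with (a), this means that
\[
f_k(x):=f(c_k+x)-f(c_k)
\]
is an $L$-bilipschitz bijection which fixes $0$ and whose domain and image coincide on
$B(0,k)$ with $W$ and $\Z^d$ respectively.

For $x\in W$ and $k>L\norm{x}$, the point $f_k(x)$ is defined and lies in the finite set
$\Z^d\cap\cl{B}(0,L\norm{x})$. Along a diagonal subsequence, $f_k(x)$ is thus eventually
constant for every $x\in W$. The limit $f_\infty\colon W\to\Z^d$ is $L$-bilipschitz. It is
also surjective. Indeed, if $y\in\Z^d$ and $k>L\norm{y}$, then $f_k^{-1}(y)$ lies in the
finite set $W\cap\cl{B}(0,L\norm{y})$, and on this set $f_k=f_\infty$ for all large $k$ in
the subsequence. This contradicts the choice of $W$.
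\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
If $h_A$ moves $x$, then $x$ and $h_A(x)$ lie in the same ball $B_k$, and
\[
\norm{h_A(x)-x}\leq3k\leq\phi(r_k/2)\leq\min\set{\phi(\norm{x}),\phi(\norm{h_A(x)})}.
\]
Hence $\disp_R(h_A),\disp_R(h_A^{-1})\leq\phi(R)$ for all $R>0$. Enumerate the rationals as
$(q_k)_{k\in\N}$ and put $A(t):=\set{k\colon q_k<t}$ for $t\in\R$. If $s<t$, then
$A(t)\setminus A(s)$ is infinite. By Lemma~\ref{lem:nonequiv}, the nets $X_{A(t)}$,
$t\in\R$, are pairwise BL non-equivalent.
\end{proof}

\end{document}
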